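\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\tl}{\theta_{(\ell)}}
\newcommand{\tn}{\theta_{(n)}}
\newcommand{\Ima}{\mathrm{Im}\,}

\begin{document}

\title{Hamilton-Jacobi Tunneling and a Uniform Temperature for Dynamical Horizons without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tunneling formula for spherical dynamical horizons is extended to arbitrary closed, future, outer marginal surfaces. We define a class of vector fields that contains both the Kodama vector and the Killing generator of a stationary horizon, and show that on every such surface exactly one member, up to a constant factor, has uniform surface gravity. The resulting temperature is positive. It governs the Hamilton-Jacobi rate, and also the near-horizon occupation numbers of a scalar field in any Hadamard state, with an error that decays exponentially in Kodama time. The same vector obeys an exact first law along every marginal tube through the surface, whatever its signature or rate of growth, and is generically the only null generator that does. The Kodama-Hayward and Kerr-Newman rates are special cases. The Robinson-Trautman black holes are treated as an example without symmetry.
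\end{abstract}

\section{Introduction}

The tunneling picture of Hawking radiation \cite{PW} assigns to a particle with classical action $I$ the rate $\Gamma\propto\exp(-2\,\Ima I)$. For spherically symmetric dynamical horizons, Di~Criscienzo, Hayward, Nadalini, Vanzo and Zerbini \cite{DHNVZ} obtained, in several regular coordinate systems,
\begin{equation}
\Ima I=\frac{\pi\omega_H}{\kappa_H}\,,\qquad \kappa_H=\tfrac12\Box_\gamma R\,\big|_H\,. \label{old}
\end{equation}
Here $R$ is the areal radius, $\gamma$ the metric normal to the spheres, $\omega_H$ the energy defined by the Kodama vector \cite{Kodama}, and $\kappa_H$ Hayward's surface gravity \cite{Hayward}. Both $\omega_H$ and $\kappa_H$ are built from $R$, so neither is available for a black hole that rotates or is distorted.

Later work has gone in three directions. First, Senovilla and Torres \cite{ST} carried the Hamilton-Jacobi (HJ) calculation over to general marginal surfaces, with the dual expansion vector in place of Kodama's. Their surface gravity is a function on the surface which depends on an auxiliary family of neighbouring surfaces (see also \cite{Torres}), and in the Kerr solution their vector is not a constant multiple of the Killing generator. Kodama-like vectors for metrics of Kerr-Vaidya type are given in \cite{DV}.

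Second, the rate has been derived in quantum field theory, following the short-distance argument of Fredenhagen and Haag \cite{FH}. This was done for Killing horizons by Moretti and Pinamonti \cite{MP} and for spherical trapping horizons by Kurpicz, Pinamonti and Verch \cite{KPV}. Quantitative estimates for Vaidya metrics are in \cite{Alves}. Each of these results assumes a symmetry.

Third, there are balance laws for non-spherical horizons. The first law of Booth and Fairhurst \cite{BF} holds for slow evolution. The laws of Ashtekar and Krishnan \cite{AK} and of Ashtekar, Paraizo and Shu \cite{APS} are exact, but their vector field is scaled by means of the chosen horizon tube, and in \cite{APS} the surface gravity is that of the Kerr solution with the same area and angular momentum.

In this paper we show that one vector, determined by the marginal surface with no choice of tube or foliation, gives a uniform tunneling temperature, a Planck spectrum in all Hadamard states, and an exact first law. No symmetry, energy condition or slow evolution is assumed.

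\medskip
We use signature $(-+++)$ and $G=\hbar=1$, and all geometric data are smooth. Let $S$ be a closed, connected, embedded spacelike surface, with metric $q_{AB}$, derivative $D_A$ and scalar curvature $R_S$. Let $\ell,n$ be future null normals with $\ell\cdot n=-1$, and put $s_A=-n\cdot\nabla_A\ell$. Throughout, $S$ is marginal, $\tl=0$, and $\tn$ has no zeros. The stability operator and its adjoint are
\begin{equation}
L=-(D-s)^2+W\,,\qquad L^\dagger=-(D+s)^2+W\,,\qquad W=\tfrac12R_S-G_{ab}\ell^an^b\,.
\end{equation}
Under a normal deformation $X=a\ell-bn$ of $S$ one has the geometric identities \cite{BF,AMS}
\begin{align}
&\delta_X\tl=Lb-a\,\mathcal E\,,\qquad \mathcal E=|\sigma_{(\ell)}|^2+G_{ab}\ell^a\ell^b\,,\label{var1}\\
&\delta_{X}\tn=-L^\dagger a-(\ell\cdot\nabla_X n)\,\tn\qquad\text{if } b=0\,,\label{var2}
\end{align}
where $\sigma_{(\ell)}$ is the shear. The last term in (\ref{var2}) accounts for the scaling of $n$ on the deformed surfaces. The operators $L$ and $L^\dagger$ have a common real eigenvalue $\lambda$, the principal one, with strictly positive eigenfunctions $\psi$ and $\psi^\dagger$ \cite{AMS}.

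As in \cite{Hayward}, $S$ is \emph{future} if $\tn<0$, and \emph{outer} if $Lb>0$ for some $b>0$. The latter condition is equivalent to $\lambda>0$: integrate against $\psi^\dagger$ for one implication and take $b=\psi$ for the other. The vector we shall study is
\begin{equation}
\beta=2\pi\varphi\,\ell\,,\qquad\text{where}\qquad L^\dagger\varphi=-\tn\,. \label{beta}
\end{equation}
It is unchanged by a rescaling of the null normals.

The elliptic equation in (\ref{beta}) is not new. Engelhardt and Wall \cite{EW} solve it, and note the sign of its solution, in order to locate an extremal surface in an auxiliary stationary extension of the spacetime. Earlier, Ashtekar, Beetle and Lewandowski \cite{ABL} used an equation of this type to select a null normal on non-expanding horizons. What we add is that $\beta$ is the inverse temperature vector of a dynamical horizon in the physical spacetime.

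Section 2 contains the HJ calculation and the zeroth law, Section 3 the quantum field theory, and Section 4 the first law. Section 5 is devoted to the Robinson-Trautman metrics and Section 6 to horizons with symmetry. The scope of the results is discussed in the Conclusions.

\section{Hamilton-Jacobi Tunneling without Symmetry}

Let $N$ and $C$ be the null hypersurfaces generated near $S$ by $n$ and $\ell$. Label the cuts of an arbitrary foliation of $N$ by a parameter $u$ that increases to the future and vanishes on $S$. Carry coordinates $x^A$ from $S$ along the generators, and scale the normals so that $n=\p_u$. Then extend $u$ and $x^A$ off $N$, keeping them constant along the outgoing null geodesics normal to the cuts. Near $S$ this gives
\begin{equation}
\nabla u\cdot\nabla u=0\,,\qquad \nabla u\cdot\nabla x^A=0\,,\qquad \nabla u|_S=-\ell\,,\label{opt}
\end{equation}
and $C=\{u=0\}$. The inside is $u>0$.

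For a vector field $K$ defined near $S$, put $h=\mathcal L_Kg$. On $N$ let $\Theta=\frac12q^{AB}h_{AB}$, the rate at which $K$ changes the area element of the cuts. We call $K$ a \emph{Kodama field of $S$} if, on $S$,
\begin{equation}
K=f\ell\,,\qquad h(n,\p_A)=0\,,\qquad n(\Theta)=0\,,\label{K}
\end{equation}
for some function $f$. The first condition implies $\Theta=0$ on $S$. The second says that the flow of $K$ keeps the ingoing rays orthogonal to the surface. The third says that it preserves area to first order off $S$, and replaces Kodama's $K(R)=0$. The last two are among the conditions that preserve a Bondi-Sachs gauge \cite{Sachs}. The \emph{surface gravity} of $K$ is the function on $S$
\begin{equation}
\kappa=\ell\cdot\nabla_nK\,.
\end{equation}

A particle of mass $\mu$ and charge $e$, in a smooth potential $\mathcal A$, has HJ equation and Kodama energy
\begin{equation}
(dI-e\mathcal A)^2=-\mu^2\,,\qquad \omega=-K\cdot(dI-e\mathcal A)\,.\label{HJ}
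\end{equation}
In keeping with the null expansion of \cite{DHNVZ}, $\omega_H(x)$ denotes the limit of $\omega$ at $x\in S$ along the ingoing ray. We shall prove three statements.
\begin{enumerate}
\item[(A)] \emph{Every $f\ell$ extends to a Kodama field. For every such extension, and every foliation of $N$,}
\begin{equation}
L^\dagger f=-\kappa\,\tn\,.\label{main}
\end{equation}
\item[(B)] \emph{If $S$ is future and outer, (\ref{beta}) has a unique solution $\varphi$, and $\varphi>0$. A Kodama field has constant $\kappa$ if and only if it is a constant multiple of $\beta$ on $S$, and then $K=\kappa\beta/2\pi$. If $S$ is future but not outer, (\ref{beta}) has no positive solution.}
\item[(C)] \emph{If a real solution of (\ref{HJ}) is such that $dI$ has a simple pole along a connected hypersurface, that hypersurface is null. Solutions with a pole on $C$ exist. For each of them, and each Kodama field with $\kappa\ne0$, the Feynman prescription gives}
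\begin{equation}
\Ima I=\frac{\pi\,\omega_H(x)}{\kappa(x)}\qquad\text{for all }x\in S\,,\label{new}
\end{equation}
\emph{along any path from the inside to the outside.}
\end{enumerate}
The left side of (\ref{new}) is a single number. Hence a tunneling mode has the same energy all over $S$ exactly when $\kappa$ is constant. By (B), on a future outer surface this fixes $K|_S$ up to the unit of time, and
\begin{equation}
\Gamma\propto e^{-\omega_H/T}\,,\qquad T=\frac{\kappa}{2\pi}\,,\qquad \frac KT=\beta\,,
\end{equation}
with $T>0$ for future-directed $K$.

\paragraph{The Surface Gravity.}
Let $K$ obey the first two conditions in (\ref{K}), and let $\Phi_\epsilon$ be its flow. On $N$ set
\[
\nu(\epsilon,u,x)=\tfrac12\ln\det\big[(\Phi_\epsilon^*g)(\p_A,\p_B)\big]\,.
\]
At $\epsilon=0$ we have $\p_\epsilon\nu=\Theta$. At $u=0$, $\p_u\nu$ is the divergence, along the surface $S_\epsilon=\Phi_\epsilon(S)$, of the vector $n_\epsilon=\Phi_{\epsilon*}n$.

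Since $h(n,\p_A)=0$, the part of $n_\epsilon$ tangent to $S_\epsilon$ is $O(\epsilon^2)$. Thus
\[
n_\epsilon=\tilde n+O(\epsilon)\,\tilde\ell+O(\epsilon^2)\,,
\]
where $\tilde n,\tilde\ell$ are null normals of $S_\epsilon$ that reduce to $n,\ell$ at $\epsilon=0$. Because $S$ is marginal, $\theta_{(\tilde\ell)}=O(\epsilon)$, and so $\p_u\nu=\theta_{(\tilde n)}+O(\epsilon^2)$. Moreover $n_\epsilon$ is Lie transported by $K$ and $\ell$ is null, so on $S$
\[
\ell\cdot\nabla_K\tilde n=\ell\cdot\nabla_Kn_\epsilon=\ell\cdot\nabla_nK=\kappa\,.
\]
Equating the mixed derivatives of $\nu$ and using (\ref{var2}), we obtain
\begin{equation}
n(\Theta)=-L^\dagger f-\kappa\,\tn\,.
\end{equation}
The third condition in (\ref{K}) is therefore equivalent to (\ref{main}), which makes no reference to the foliation.

The second condition reads $\p_A\cdot\nabla_nK=(D_A+s_A)f$. The transverse derivative of an extension of $f\ell$ can be prescribed freely, and the choice
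\[
\nabla_nK=\frac{L^\dagger f}{\tn}\,n+q^{AB}(D_Af+s_Af)\,\p_B
\]
meets both conditions. This proves (A).

\paragraph{The Zeroth Law.}
Let $\lambda>0$ and write $\varphi=\psi^\dagger y$. Then
\[
L^\dagger\varphi=\psi^\dagger\left[-D^2y-2(s+D\ln\psi^\dagger)\cdot Dy+\lambda y\right].
\]
At a minimum of $y$ this gives $\lambda y\ge L^\dagger\varphi/\psi^\dagger$. Applied to $\pm\varphi$, the inequality shows that $L^\dagger$ has no kernel. Being elliptic of index zero, $L^\dagger$ and $L$ are invertible. With $L^\dagger\varphi=-\tn>0$, the same inequality gives $\varphi>0$. By (\ref{main}) and uniqueness, $\kappa$ equals a given constant if and only if $f$ is that constant times $\varphi$.

Conversely, if $\tn<0$ and $\varphi>0$ solves (\ref{beta}), then $\lambda\oint\psi\varphi=-\oint\psi\,\tn>0$, so $S$ is outer. This proves (B).

\paragraph{The Pole of the Action.}
Let the pole be at $w=0$, with $dw\neq0$. This means that the one-form $P=w\,dI$ is smooth and does not vanish identically on $w=0$. Since $dI$ is closed, $w\,dP=dw\wedge P$. Hence $P=\rho\,dw$ at $w=0$ for some function $\rho$, and
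\[
dI=\rho\,\frac{dw}{w}+\text{smooth}\,.
\]
Differentiating again gives $d\rho\wedge dw=0$ at $w=0$. So the residue $\rho$ is a nonzero \emph{constant}. Multiplying the HJ equation by $w^2$ now gives $\nabla w\cdot\nabla w=0$ at $w=0$.

In particular, no exact solution has a simple pole along a spacelike or timelike trapping horizon. Formula (\ref{old}) has to be read one marginal surface at a time, with the pole on the outgoing wave front $C$ through that surface.

\paragraph{The Null Expansion.}
For a pole on $C$, write $dI-e\mathcal A=\rho\,du/u+\Pi$ with $\Pi$ smooth. The HJ equation becomes
\begin{equation}
2\rho\,\nabla u\cdot\Pi+u\,(\Pi^2+\mu^2)=0\,.\label{reg}
\end{equation}
For $\mu=e=0$ a solution is $I=\rho\ln|u|$, the logarithmic phase familiar from \cite{DR}. In general put $\Pi=dJ-e\mathcal A$. Then (\ref{reg}) is a first-order equation for $J$, for which $N$ is non-characteristic near $S$ because $\nabla u$ is transverse to $N$. The method of characteristics gives a smooth solution with $J|_N=0$.

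By (\ref{reg}), $K\cdot\Pi=0$ on $S$. By (\ref{opt}), we also have on $S$ that $K(u)=0$ and
\[
n\big(K(u)\big)=\nabla u\cdot\nabla_nK-\tfrac12f\,n(\nabla u\cdot\nabla u)=-\kappa\,.
\]
Therefore, along $N$,
\begin{equation}
K(u)=-\kappa u+O(u^2)\,,\qquad \omega_H=\rho\,\kappa\,.\label{peel}
\end{equation}
The prescription $r-r_H-i0$ of \cite{DHNVZ} is $u+i0$ here, since $u$ increases inwards. On a path from $u>0$ to $u<0$ the imaginary part of $\ln(u+i0)$ increases by $\pi$, and the smooth part of $dI$ is real. So $\Ima I=\pi\rho$, which with (\ref{peel}) proves (C).

\section{The Rate in Hadamard States}

The relation $\Gamma\propto\exp(-2\,\Ima I)$ and the sign of $i0$ are assumptions of the HJ method. Here we obtain the rate without them. The strategy is that of \cite{FH,MP,KPV}, but the estimates use only the wave front set of the state and the energy inequality, and so need no symmetry.

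Suppose that a neighbourhood of $S$ is globally hyperbolic, with spacelike Cauchy surfaces $\Sigma_t$ and $S\subset\Sigma_0$. Let $\hat\Psi$ be a real quantum field on it, obeying $\mathcal P\hat\Psi=0$ with $\mathcal P=\Box-V$ and $V$ smooth and real. Let $\Omega$ be any Hadamard state. Choose $t_0,u_0$ so small that $(t,u,x)$ are coordinates on the compact set $\mathcal U=\{|t|\le t_0,\ |u|\le u_0\}$.

Let $\alpha^{-2}$ be the ratio of the area element of the surfaces of constant $(t,u)$ to the area element $dA$ of $S$. To a smooth profile $c(u,x)$ supported in $|u|<u_0$ we associate the geometric-optics wave $\Psi_c=\alpha c$ and the operator
\begin{equation}
\hat a(c)=\int dt\,\eta(t)\,(\Psi_c,\hat\Psi)_t\,.
\end{equation}
Here $(\cdot,\cdot)_t$ is the Klein-Gordon product on $\Sigma_t$, antilinear in its first entry, and $\eta\in C_0^\infty(-t_0,t_0)$ is real with unit integral. This is an ordinary smeared field: with $Z=-\eta\nabla t$,
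\begin{equation}
\hat a(c)=-i\,\hat\Psi\big(2Z\cdot\nabla\bar\Psi_c+\bar\Psi_c\,\nabla\!\cdot\! Z\big)\,.\label{smear}
\end{equation}

Let $K$ be a Kodama field with $\kappa>0$. By (\ref{peel}), the function $z=-\kappa^{-1}\ln|u|$ satisfies $K(z)\to1$ as $S$ is approached along $N$, so $z$ is the Kodama time. For $B,B'\in C_0^\infty(\mathbb R\times S)$ and large $\tau$, define $\hat a_{\rm out}$ by the profile $B(z-\tau,x)$ on $u<0$, and $\hat a_{\rm in}$ by the profile $B'(z-\tau,x)$ on $u>0$. Write $\tilde B(\omega,x)=\int Be^{i\omega z}dz$.
\begin{enumerate}
\item[(D)] \emph{Put $\Gamma=e^{-2\pi\omega/\kappa(x)}$. As $\tau\to\infty$, in every Hadamard state,}
\begin{align}
&[\hat a_{\rm out},\hat a_{\rm out}^\dagger]\to\frac1\pi\oint dA\int_{\mathbb R} d\omega\,\omega\,|\tilde B|^2\,,\label{D1}\\
&\langle\hat a_{\rm out}^\dagger\hat a_{\rm out}\rangle\to\frac1\pi\oint dA\int_{\mathbb R} d\omega\,\omega\,|\tilde B|^2\,\frac{\Gamma}{1-\Gamma}\,,\label{D2}\\
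&\langle\hat a_{\rm out}^\dagger\hat a_{\rm in}\rangle\to-\frac1\pi\oint dA\int_{\mathbb R} d\omega\,\omega\,\tilde B\,\overline{\tilde B'}\,\frac{\Gamma^{1/2}}{1-\Gamma}\,.\label{D3}
\end{align}
\emph{The errors are $O(e^{-\kappa_0\tau})$ for every $\kappa_0<\min\kappa$, and $O(e^{-\kappa\tau})$ if $\kappa$ is constant.}
\end{enumerate}
Thus $\Gamma/(1-\Gamma)$ is the occupation number, and (\ref{D3}) is the correlation between a particle and its partner across $C$. Since $B$ can be concentrated near any point of $S$, the spectrum has a single temperature exactly for the fields singled out in (B).

For the proof, let $\|c\|_p$ be the $L^p(du)$ norm of $\|c(u,\cdot)\|_{H^j(S)}$, where the Sobolev index $j\ge3$ is fixed below. Put $\check c(k,x)=\int ce^{iku}du$ and
\[
Q(c)=i\oint dA\int du\,(\bar c\,\p_uc-c\,\p_u\bar c)=\frac1\pi\oint dA\int dk\,k\,|\check c|^2\,.
\]
Implied constants in the next two paragraphs do not depend on $c$.

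\paragraph{The Commutator.}
By (\ref{opt}), $\nabla u=g^{tu}\p_t$, and the volume element is $\alpha^{-2}|g^{tu}|^{-1}dt\,du\,dA$. Hence $-\alpha^2\nabla u$ is divergence free, and its flux element through $\Sigma_t$ is $du\,dA$. It follows that
\[
(\Psi_c,\Psi_c)_t=Q(c)+O(\|c\|_2^2)\,,
\]
the error coming from $x$-derivatives. In $\mathcal P\Psi_c$ the coefficients of $\p_u^2c$, $\p_u\p_Ac$ and $\p_uc$ are $\alpha\nabla u\cdot\nabla u$, $2\alpha\nabla u\cdot\nabla x^A$ and $\alpha^{-1}\nabla\!\cdot\!(\alpha^2\nabla u)$. All three vanish, so $\|\mathcal P\Psi_c\|_{L^2(\mathcal U)}=O(\|c\|_2)$.

Let $\Psi^t$ be the exact solution with the Cauchy data of $\Psi_c$ on $\Sigma_t$. The energy inequality, applied to $\Psi^t-\Psi_c$, gives $\|\Psi^t\|_{L^2(\mathcal U)}=O(\|c\|_2)$. By Green's identity, $(\Psi^t,\Psi^{t'})=(\Psi^t,\Psi_c)_{t'}$ differs from $(\Psi^t,\Psi_c)_t=(\Psi_c,\Psi_c)_t$ by at most $\int_{\mathcal U}|\Psi^t\,\mathcal P\Psi_c|$. The canonical commutation relations then yield
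\begin{equation}
[\hat a(c),\hat a(c)^\dagger]=\iint dt\,dt'\,\eta(t)\eta(t')\,(\Psi^t,\Psi^{t'})=Q(c)+O(\|c\|_2^2)\,.\label{comm}
\end{equation}

\paragraph{The State.}
The wave front set of a Hadamard two-point function contains only pairs of null covectors with the same time orientations as in the Minkowski vacuum \cite{Rad}. In particular it contains no positive multiple of $(du,-du)$. Hence, for $F\in C_0^\infty(\mathcal U)$, the quantity
\[
\|\hat\Psi(e^{iku}F)\Omega\|^2=\langle\hat\Psi(e^{-iku}\bar F)\,\hat\Psi(e^{iku}F)\rangle
\]
decays faster than any power as $k\to+\infty$ \cite[Prop.~1.3.2]{Dui}. By the uniform boundedness principle there are $m$ and $M$ such that
\begin{equation}
\|\hat\Psi(e^{iku}F)\Omega\|\le M(1+k)^{-3}\|F\|_{C^m}\,,\qquad k\ge0\,.\label{had}
\end{equation}
We take $j=m+3$, so that $H^j(S)\subset C^{m+1}(S)$.

Let $c$ be supported in $|u|\le u_0/4$, and let $\chi\in C_0^\infty(-u_0,u_0)$ be real and equal to $1$ for $|u|\le u_0/2$. Split
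\[
c=\chi c_++\chi c_-\,,\qquad c_\pm=\int_{\pm k>0}\frac{dk}{2\pi}\,\check c\,e^{-iku}\,.
\]
By (\ref{smear}), both $\hat a(\chi c_+)$ and $\hat a(\chi c_-)^\dagger$ have the form $\int_0^\infty dk\,\hat\Psi(e^{iku}F_k)$ with $\|F_k\|_{C^m}=O\big((1+k)\|c\|_1\big)$. So (\ref{had}) gives
\begin{equation}
\|\hat a(\chi c_+)\Omega\|+\|\hat a(\chi c_-)^\dagger\Omega\|=O(\|c\|_1)\,.\label{small}
\end{equation}
Plancherel's theorem gives $\|\chi c_-\|_2=O(\|c\|_2)$, and $\|c\|_1=O(\|c\|_2)$ because the support is bounded. From (\ref{comm}) and (\ref{small}),
\[
\|\hat a(\chi c_-)\Omega\|^2=-Q(\chi c_-)+O(\|c\|_2^2)\,.
\]
The cutoff multiplies the integrand of $Q$ by $\chi^2$. Where $\chi\ne1$ we have $c_-(u)=\frac i{2\pi}\int du'\,c(u')/(u-u')$, so that $|c_-\,\p_uc_-|=O(\|c\|_1^2|u|^{-3})$ there. Hence $Q(\chi c_-)=Q(c_-)+O(\|c\|_1^2)$. Adding $\hat a(\chi c_+)\Omega$ and using (\ref{small}) once more, we find
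\begin{align}
&\langle\hat a(c)^\dagger\hat a(c)\rangle=\mathcal N(c,c)+O\big(\|c\|_2^2+\|c\|_1\,\mathcal N(c,c)^{1/2}\big)\,,\label{est}\\
&\mathcal N(c,c')=\frac1\pi\oint dA\int_{k<0}dk\,|k|\,\check c\,\overline{\check c'}
=-\frac1\pi\oint dA\iint\frac{c(u,x)\,\overline{c'(u',x)}}{(u-u'-i0)^2}\,du\,du'\,.\label{N}
\end{align}

\paragraph{The Spectrum.}
For the packets in (D), a change of $\tau$ dilates $u$ at each $x$. This leaves $Q$ and $\mathcal N$ unchanged. The supports have width $O(e^{-\tau\min\kappa})$. Each $x$-derivative costs a factor $O(\tau)$, or $O(1)$ if $\kappa$ is constant. So $\|c\|_1$ and $\|c\|_2^2$ are of the size claimed for the errors. The same holds for linear combinations of the two packets, so (\ref{est}) can be polarized.

Since $Q$ has the same form in the variable $z$ as in $u<0$, (\ref{comm}) gives (\ref{D1}). Put $y=z-z'$. The measure $du\,du'/(u-u'-i0)^2$ in (\ref{N}) becomes
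\[
\frac{\kappa^2\,dz\,dz'}{4\sinh^2[\kappa(y-i0)/2]}\quad(u,u'<0)\,,\qquad
\frac{\kappa^2\,dz\,dz'}{4\cosh^2(\kappa y/2)}\quad(u<0<u')\,.
\]
The elementary Fourier integral
\[
\int_{\mathbb R} d\omega\,\frac{\omega\,e^{i\omega y}}{2\sinh(\pi\omega/\kappa)}=\frac{\kappa^2}{4\cosh^2(\kappa y/2)}
\]
gives (\ref{D3}), and its continuation $y\to y+i\pi/\kappa-i0$ gives (\ref{D2}). This proves (D).

\section{The First Law for General Trapping Horizons}

So far no gravitational field equation has been used. We now impose Einstein's equations, with any cosmological constant, and take $S$ future and outer. By a marginal tube through $S$ we mean a smooth family of marginal surfaces $S_t$ with $S_0=S$. Write its normal velocity as $X=a\ell-bn$, and put $X_+=a\ell$.
\begin{enumerate}
\item[(E)] \emph{If $K$ is a Kodama field with constant $\kappa$, then for every marginal tube through $S$ the area obeys}
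\begin{equation}
\frac{\kappa}{8\pi}\frac{dA}{dt}=\oint_S\Big[T_{ab}K^aX_+^b+\frac1{8\pi}\,\sigma_{(K)}\!\cdot\sigma_{(X_+)}\Big]dA\,.\label{first}
\end{equation}
\emph{Conversely, let $\mathcal E\ne0$ on a dense subset of $S$. If a vector $K=f\ell$ and a constant $\kappa$ obey (\ref{first}) for every marginal tube through $S$, then $K=\kappa\beta/2\pi$.}
\end{enumerate}

Since all $S_t$ are marginal, (\ref{var1}) gives $Lb=a\,\mathcal E$. Therefore
\begin{equation}
\frac{dA}{dt}=-\oint b\,\tn=\oint b\,L^\dagger\varphi=\oint\varphi\,Lb=\oint\varphi\,a\,\mathcal E\,.\label{area}
\end{equation}
Multiplying by $\kappa/8\pi$, and using $K=\kappa\varphi\ell$ and $G_{ab}\ell^a\ell^b=8\pi T_{ab}\ell^a\ell^b$, we obtain (\ref{first}).

For the converse we need a tube for each smooth $a>0$, which is constructed as in \cite{AMS}. The expansion $\tl$ of the surface $\exp(ta\ell-yn)$ depends smoothly on $(t,y)\in\mathbb R\times C^{2,1/2}(S)$. Its derivative in $y$ at the origin is the invertible operator $L$. The implicit function theorem and elliptic regularity give a family $y(t)$ with $\tl=0$, whose velocity has the prescribed $a$. Comparing (\ref{first}) with (\ref{area}), we get $\oint(f-\kappa\varphi)\,a\,\mathcal E=0$ for all $a>0$. Hence $(f-\kappa\varphi)\mathcal E=0$, and $f=\kappa\varphi$ by continuity. This proves (E).

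The right side of (\ref{first}) is the matter and shear flux that Hawking and Hartle \cite{HH} found for small perturbations of a stationary horizon. With the vector $\beta$, the relation $T\,d(A/4)=\delta Q$ holds for this flux exactly. The tube may be spacelike, timelike, null or of mixed signature. The additional quadratic term in the flux of \cite{AK,APS} does not appear, and one vector serves all tubes through $S$. The converse makes no use of the definition (\ref{K}), so tunneling and the first law select $\beta$ independently.

The same integration by parts applies to a perturbation $\delta g$ of the metric. If $\delta A$ and $\delta\tl$ are the changes at fixed $S$, the surface displaced by $-bn$ stays marginal when $Lb=-\delta\tl$. Its area then changes by
\begin{equation}
\delta A_{\rm marg}=\delta A-\oint\varphi\,\delta\tl\,dA\,.
\end{equation}
This extends to dynamical backgrounds the relation between dynamical entropy and apparent horizon area that Hollands, Wald and Zhang \cite{HWZ} obtained around a Killing horizon.

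\section{An Explicit Example: The Robinson-Trautman Spacetimes}

In advanced time these metrics are
\begin{equation}
ds^2=-\Big(\mathcal K-2r\,\p_vU-\frac{2m(v)}{r}\Big)dv^2+2\,dv\,dr+r^2\hat q\,,\qquad \hat q=e^{2U(v,x)}d\Omega^2\,,
\end{equation}
with $m>0$. Here $\mathcal K$ is the Gaussian curvature of $\hat q$, and $\hat\Delta$ will denote its Laplacian. The source is ingoing null dust, which is absent when $m$ is constant and $12m\,\p_vU=-\hat\Delta\mathcal K$. In general there is no Killing vector.

For a surface $r=R(x)$ at fixed $v$, with $n=-\p_r$, the expansions are
\begin{equation}
\tn=-\frac2R\,,\qquad \tl=\frac1R\Big(\mathcal K-\hat\Delta\ln R-\frac{2m}R\Big)\,.
\end{equation}
The equation $\tl=0$ has exactly one smooth positive solution \cite{Tod}. Varying $R\to R+b$ about it gives
\[
Lb=\frac1R\Big(-\hat\Delta+\frac{2m}{R}\Big)\frac bR\,.
\]
For $b=R$ this equals $2m/R^2>0$, so the surface is future and outer. Taking the adjoint in the measure $R^2d\hat A$, equation (\ref{beta}) becomes
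\begin{equation}
\Big(-\hat\Delta+\frac{2m}{R}\Big)(R\varphi)=2R^2\,.\label{RT}
\end{equation}
By the maximum principle, $\min R^3\le mR\varphi\le\max R^3$.

The dual expansion vector of \cite{ST} is $-\tn\ell=2\ell/R$. By (\ref{RT}), it is a constant multiple of $\beta$ only if $R$ is constant, that is, only if $\hat q$ is round. For $\mathcal K=1$, which is Kinnersley's accelerating solution, we get $R=2m$ and $\varphi=4m$. The temperature per unit $v$ is then $1/8\pi m(v)$, uniform over the horizon whatever the acceleration.

The vacuum case provides a check of (\ref{area}). Let $\hat q$ have area $4\pi$, and let $U$ be, to first order, a spherical harmonic of degree $l\ge2$. Put
\[
c_l=\frac{(l-1)(l+2)}{l^2+l+1}\,,\qquad d_l=(l-1)\,l\,(l+1)(l+2)\,.
\]
To first order,
\[
\p_vU=\frac{d_l}{12m}\,U\,,\qquad R=2m(1-c_lU)\,,\qquad \varphi=4m(1+c_l^2U)\,.
\]
Integrating $R\,\tl=0$ gives $\oint(2m/R)\,d\hat A=4\pi$. To second order, therefore,
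\[
A=16\pi m^2+12m^2c_l^2\oint U^2d\Omega\,,\qquad \frac{dA}{dv}=2m\,c_l^2d_l\oint U^2d\Omega\,.
\]
On the other hand, the first-order shear is minus the trace-free Hessian of $R$, so that $\oint|\sigma_{(\ell)}|^2dA=\frac12c_l^2d_l\oint U^2d\Omega$. Multiplying by $\varphi a=4m$ gives the same rate.

\section{Horizons with Symmetry}

\subsection{Round Spheres}

The Kodama vector satisfies $K(R)=0$, so $\Theta=0$, and $h(n,\p_A)=0$ by symmetry. It is thus a Kodama field in the sense of (\ref{K}), with $f=|n(R)|$ when future directed. For spherical normals $s_A=0$ and $\tn=2n(R)/R$, and (\ref{var1}) gives $W=\Box_\gamma R/R=2\kappa_H/R$. From (\ref{main}),
\begin{equation}
\kappa=\kappa_H\quad\text{if }\tn<0\,,\qquad \kappa=-\kappa_H\quad\text{if }\tn>0\,.
\end{equation}
The first case is (\ref{old}). The second is the temperature $-\kappa_H/2\pi$ found in \cite{DHNVZ} for expanding FRW models. For an inner horizon, where $\kappa_H<0$, the solution of (\ref{beta}) is still unique unless $-2\kappa_HR=l(l+1)$ for an integer $l$. De Sitter space is such an exception, with $l=1$.

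\subsection{Killing Horizons}

Let $\xi$ be the future-directed generator of a Killing horizon with constant surface gravity $\kappa_\xi>0$, and let $S$ be any closed cut with $\tn<0$. Since $h=0$, $\xi$ is a Kodama field, and $\kappa=-n\cdot\nabla_\ell\xi=\kappa_\xi$. By (A), $\xi/\kappa_\xi$ provides a positive solution of (\ref{beta}). By (B), the cut is outer and
\begin{equation}
\beta=\frac{2\pi}{\kappa_\xi}\,\xi\,.
\end{equation}
For the Kerr-Newman solution this gives, on every such cut, Hawking's exponent
\[
2\,\Ima I=\frac{2\pi}{\kappa_\xi}\,(E-\Omega_HJ-e\Phi_H)\,,
\]
for a particle of energy $E$ and angular momentum $J$. By contrast, on the Kerr cuts of constant advanced time the dual expansion vector is \cite[Eq.~(4.5)]{ST}
\[
-\tn\ell=\frac1{r_+^2+a^2}\left[2r_++\frac{a^2(r_++M)\sin^2\vartheta}{r_+^2+a^2\cos^2\vartheta}\right]\xi\,,
\]
where $M$ and $a$ are now the Kerr parameters. It assigns an angle-dependent energy to a mode with definite $E$ and $J$.

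For a static spherical black hole, the Killing and Kodama vectors are two Kodama fields with constant $\kappa$. The equality $\omega_H/\kappa_H=E/\kappa_\xi$ noticed in \cite{DHNVZ} is thus an instance of the uniqueness in (B).

\section{Conclusions}

Every closed, future, outer marginal surface carries a future-directed vector $\beta$, found by solving one linear elliptic equation. We have shown that: (i) its constant multiples are the only Kodama fields with a uniform tunneling temperature; (ii) this temperature is seen by near-horizon wave packets in all Hadamard states; (iii) it obeys the first law exactly, with entropy $A/4$, and is generically characterized by that law; (iv) it reduces to the Kodama-Hayward and Killing expressions where those exist.

The scope of these results is limited in three ways. First, the geometry fixes $\beta=K/T$, while the number $T$ requires a unit of time, as it does for a Killing horizon. One may, for example, require the mean of $f/|\tn|$ to be $(A/16\pi)^{1/2}$, which reproduces Kodama's normalization. Second, $\beta$ belongs to a surface, and two marginal surfaces through the same point need not give the same vector there. Third, the limit in (D) is an approach to $S$, not a late-time limit. The Planck form reflects the short-distance structure of the state, and the role of the horizon is to select the clock. We make no claim about the flux that reaches infinity, which depends on propagation through the exterior and need not be thermal when the horizon evolves quickly.

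\end{document}
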